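\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{prop}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\newcommand{\R}{\mathbb R}
\newcommand{\mo}{\mathbf p}
\newcommand{\uA}{\underline A}
\newcommand{\tA}{\underline{\tilde A}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{Sharp High-Momenta Estimates and Global Inverse Scattering for the Klein-Gordon Equation with an Obstacle}
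\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scattering of a charged Klein-Gordon particle by a compact obstacle $K\subset\R^3$ and by short-range potentials. The electric potential may have arbitrary form-bounded singularities. We prove that the high-momenta limit of the scattering operator found by Ballesteros and Weder holds strongly on all lines that miss $K$, including those that cross the singularities. For regular potentials we find the optimal error bound for all decay rates. We then prove that the scattering operator at high momenta determines the obstacle, the electromagnetic field in the whole exterior domain, and all magnetic fluxes modulo $2\pi$, whether or not the electric potential vanishes. No geometric condition is imposed on $K$. The main new tool is an extension of Tataru's unique continuation theorem, in optimal time, to form-bounded electric potentials.
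\end{abstract}

\section{Introduction}

We consider a relativistic particle of spin zero and mass $m>0$ in $\Lambda=\R^3\setminus K$, where $K$ is compact. The particle is coupled to an electric potential $A_0$ and a magnetic potential $A$. Because of the Aharonov-Bohm effect, it also feels the circulations of $A$ around $K$, modulo $2\pi$. Our purpose is to give the best possible high-momenta estimate for the scattering operator $S$, and to show that $S$ determines $(K,A_0,A)$ up to a change of gauge.

The starting point is the paper \cite{bw} of Ballesteros and Weder, where $K$ is a union of handlebodies and the potentials decay like $|x|^{-\zeta}$, $\zeta>1$. Their main result, Theorem 2.8, gives the limit of matrix elements of $S$ as the momentum $v$ tends to infinity. The error is $O(v^{1-\zeta}+v^{-1})$, with a logarithm if $\zeta=2$, and the states must travel along lines that avoid both $K$ and the singularities of $A_0$. From the limit they recover the fields on planes that avoid these sets, and those fluxes that are enclosed by pairs of straight lines. If $A_0\neq0$ the fluxes are obtained only modulo $\pi$. The sequel \cite{bw2} treats long-range magnetic gauges.

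Our results are stated in Section \ref{mr}, and they cover all the configurations of \cite{bw}. Theorem \ref{limit} extends the limit to all lines that miss $K$, in the strong topology, and improves the error bound. For instance, the error is $O(1/v)$ for every $\zeta>1$ if the derivatives of the potentials decay faster than $|x|^{-2}$ by some power. Theorem \ref{sharp} shows that each of our rates is optimal. Theorem \ref{global} is the global uniqueness theorem, and Corollary \ref{ab} gives all fluxes modulo $2\pi$. These two results use $S$ on an interval of energies, which may be arbitrarily short and arbitrarily high. By Proposition \ref{example}, the limit alone is not enough. As in \cite{bw}, the classical field energy is assumed to be positive.

The time-dependent high-momenta method is due to Enss and Weder \cite{ew}; see \cite{jung} for relativistic equations. For the Schr\"odinger equation, gauge classes are determined from scattering data in \cite{ei} outside a convex obstacle, and in \cite{eio} in two dimensions. Our passage from scattering data to solutions outside a ball follows an idea of Weder \cite{weder}. Inside the ball we use a form of Belishev's boundary control method \cite{bel}. For smooth coefficients and boundary data, this method was applied to electromagnetic potentials and the Aharonov-Bohm effect by Eskin \cite{eskin1,eskin2}; see also \cite{kl}. The recent preprint \cite{oa} determines smooth metrics and connections from one frequency.

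Boundary control rests on the unique continuation theorem of Tataru \cite{tat}, which followed Robbiano's result in non-optimal time \cite{rob}. That theorem asks for bounded first-order coefficients. It does not apply to the model of \cite{bw}, where $A_0$ multiplies $\partial_t$ and may be unbounded near every point of an open set. Theorem \ref{ucp} removes this restriction. For the stationary equation, unique continuation with potentials of Kato class, or of sufficiently small form bound, is due to Sawyer \cite{saw} and to Kinzebulatov and Shartser \cite{ks}. We use their truncated Newton kernel, spaces modelled on those of Haberman and Tataru \cite{ht}, the proof of Cwikel's inequality by Rumin and Frank \cite{frank}, and Tataru's Gaussian multiplier in time. We add a sharp bound for the Hermitian part of the kernel, and a Fredholm determinant that acts as a second multiplier in time.

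Section \ref{model} contains the model and the statements, and Section \ref{proofs} the proofs. Sections \ref{ham} and \ref{wave} collect basic facts. Theorems \ref{limit} and \ref{sharp} are proved in Section \ref{high}, Theorem \ref{global} in Section \ref{inv}, and the results on fluxes in Section \ref{flux}. Theorem \ref{ucp} is proved in Section \ref{tec}, independently of scattering theory.

\section{Description of the Model and Main Results}\label{model}

\subsection{Description of the Model}

\subsubsection{The Obstacle and the Potentials}

We write $\uA=(A_0,A)$, $\mo=-i\nabla$ and $\la x\ra=(1+x^2)^{1/2}$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $K$ is compact and is the closure of its interior, and $\Lambda$ is connected.
\item $A\in L^\infty(\Lambda;\R^3)$, $A_0$ is real and measurable, and for some $\delta<1$,
\begin{equation}\label{form}
\|A_0\phi\|^2\le\delta\big(\|\nabla\phi\|^2+m^2\|\phi\|^2\big),\qquad\phi\in H^1_0(\Lambda).
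\end{equation}
\item Outside some ball $\uA$ is continuous and $|\uA|+|\operatorname{div}A|\le C\la x\ra^{-\zeta}$, with $\zeta>1$.
\end{enumerate}
\end{assumption}

\begin{remark}
Ballesteros and Weder assume that the energy is positive and that $A_0^2$ has relative form bound less than $1/5$. A convex combination of these two inequalities gives \eqref{form}, even if $1/5$ is replaced by $1$. Their magnetic potentials satisfy item 3 after a change of gauge that alters neither $S$ nor the integrals of $A$ over lines and closed curves \cite[Remark 2.4, Theorem 3.5]{bw}.
\end{remark}

\subsubsection{The Free and the Interacting Klein-Gordon Equations}

The equation is
\[
\cP u:=\ddot u+2iA_0\dot u+B(\uA)^2u=0,\qquad B(\uA)^2:=(\mo-A)^2+m^2-A_0^2,
\]
where $B(\uA)^2$ has form domain $H_0^1(\Lambda)$. Let $\cH=H^1_0(\Lambda)\oplus L^2(\Lambda)$, with $\|f\|_\cH^2=\|B(\uA)f_1\|^2+\|f_2\|^2$, and let
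\[
H=\begin{pmatrix}0&i\\-iB(\uA)^2&2A_0\end{pmatrix},\qquad\dom H=\dom B(\uA)^2\oplus H^1_0(\Lambda).
\]
A \emph{finite-energy solution} with data $f\in\cH$ is given by $(u,\dot u)=e^{-itH}f$. For $K=\emptyset$ and $\uA=0$ we write $\cP_0,\cH_0,H_0$. Let $\omega(p)=(p^2+m^2)^{1/2}$. The map $Uf=2^{-1/2}(\omega(\mo)f_1+if_2,\ \omega(\mo)f_1-if_2)$ is unitary from $\cH_0$ onto $L^2(\R^3)^2$, and $UH_0U^{-1}=\operatorname{diag}(\omega(\mo),-\omega(\mo))$.

\subsubsection{Wave and Scattering Operators}

A \emph{cutoff} is a real smooth function that vanishes near $K$ and equals $1$ near infinity. For any cutoff $\chi$ we set
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}\chi e^{-itH_0},\qquad S=W_+^*W_-.
\]
These are the operators of \cite{bw}, by Lemma 3.2 there.

\subsection{Main Results}\label{mr}

Assumption \ref{ass} is in force throughout.

\subsubsection{Notation}

Fix $\nu\in\mathbb S^2$. Let $\Lambda_\nu=\{x:x+\R\nu\subset\Lambda\}$ and, for a cutoff $\kappa$, let $\Lambda_{\kappa,\nu}=\{x:\kappa=1\text{ on }x+\R\nu\}$. Put $S_v=e^{-iv\nu\cdot x}USU^{-1}e^{iv\nu\cdot x}$ and
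\[
S_\infty=\begin{pmatrix}e^{i\int_\R(A\cdot\nu-A_0)(x+t\nu)dt}&0\\0&e^{-i\int_\R(A\cdot\nu+A_0)(x+t\nu)dt}\end{pmatrix}.
\]
Since $A_0\in L^2_{\rm loc}(\Lambda)$, the integrals exist for almost every $x\in\Lambda_\nu$. We write $\|\phi\|_*=\|\la x\ra^3\phi\|_{H^2}$. For $\mu\ge\zeta$ we define
\[
\epsilon(v)=\begin{cases}v^{-1},&\mu>2,\\ v^{-1}\ln v,&\mu=2,\\ v^{-(\zeta-1)/(1+\zeta-\mu)},&\mu<2.\end{cases}
\]

\subsubsection{High-Momenta Limit of the Scattering Operator}

\begin{theorem}\label{limit}
(a) For every $\phi\in L^2(\Lambda_\nu)^2$, $S_v\phi\to S_\infty\phi$ in $L^2(\R^3)^2$ as $v\to\infty$.

(b) Suppose that, for a cutoff $\kappa$, the function $\tA=\kappa\uA$ is $C^2$ and
\begin{equation}\label{reg}
|\tA|\le C\la x\ra^{-\zeta},\qquad|\nabla\tA|+|\nabla^2\tA|\le C\la x\ra^{-\mu},\qquad\mu\ge\zeta.
\end{equation}
Then there are $C$ and $v_0$ such that, for all $\phi$ supported in $\Lambda_{\kappa,\nu}$,
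\[
\|(S_v-S_\infty)\phi\|\le C\epsilon(v)\|\phi\|_*,\qquad v\ge v_0.
\]
\end{theorem}

The case $\mu=\zeta$ of (b) implies \cite[Theorem 2.8]{bw}, with a weaker weight on the incoming state and no condition on the outgoing one.

\begin{theorem}\label{sharp}
(a) In Theorem \ref{limit}(b), if the error is $o(1/v)$ for every $\phi\in C_0^\infty(\Lambda_{\kappa,\nu}^\circ)^2$, then $S_\infty$ is locally constant in the interior $\Lambda_{\kappa,\nu}^\circ$.

(b) Let $1<\zeta\le\mu\le2$. For every $K$ and $\nu$ there are $\kappa$, a smooth $\uA=(A_0,0)$ satisfying \eqref{reg}, $\phi\in C_0^\infty(\Lambda_{\kappa,\nu}^\circ)^2$ and $c>0$ such that $|\la(S_v-S_\infty)\phi,\phi\ra|\ge c\,\epsilon(v)$ for all large $v$.
\end{theorem}

\subsubsection{Inverse Scattering}

Two configurations $(K_j,\uA^{(j)})$, $j=1,2$, are \emph{gauge equivalent} if $K_1=K_2$, $A_0^{(1)}=A_0^{(2)}$ and $A^{(2)}=A^{(1)}-i\bar g\nabla g$, where $|g|=1$, $\nabla g\in L^\infty(\Lambda)$ and $g\to1$ at infinity.

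\begin{theorem}\label{global}
For two configurations with scattering operators $S^{(1)}$ and $S^{(2)}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The configurations are gauge equivalent.
\item[(ii)] $S^{(1)}=S^{(2)}$.
\item[(iii)] $S^{(1)}=S^{(2)}$ on $\Ran1_{(E,\infty)}(H_0)$ for some $E>m$.
\item[(iv)] The upper entries of $S^{(1)}_\infty$ and $S_\infty^{(2)}$ agree on all oriented lines that miss some ball, and $S^{(1)}=S^{(2)}$ on $\Ran1_I(H_0)$ for some interval $I\subset(m,\infty)$ of positive length.
\end{enumerate}
\end{theorem}

The proof depends on the next result, in which $d_\Lambda$ is the path distance in $\Lambda$.

\begin{theorem}\label{ucp}
Let $O\subset\Lambda$ be open and nonempty. A finite-energy solution that vanishes on $(-T,T)\times O$ vanishes on $\{(t,x):|t|+d_\Lambda(x,O)<T\}$.
\end{theorem}

\subsubsection{The Aharonov-Bohm Effect}

\begin{corollary}\label{ab}
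Among configurations with continuous $A$, the restriction of $S$ to energies above any given $E>m$ determines $K$, $A_0$, $\operatorname{curl}A$, and $\int_\gamma A$ modulo $2\pi$ for every closed curve $\gamma$ in $\Lambda$.
\end{corollary}

\begin{prop}\label{example}
There are a solid torus $K$ and smooth potentials of bounded support, with $\operatorname{curl}A=0$ and flux $\pi$, such that $S_\infty=1$ on $\Lambda_\nu$ for every $\nu$.
\end{prop}

\section{The Proofs}\label{proofs}

\subsection{General Notation}

Inner products are linear in the first argument. $B(x;r)$ is the open ball and $B_r=B(0;r)$. We write $L^2_a=\la x\ra^{-a}L^2$ and $H^k_a=\la x\ra^{-a}H^k$. A hat denotes the Fourier transform in time, $\hat u(\lambda)=\int e^{i\lambda t}u(t)dt$. It turns $\cP$ into
\[
P(\lambda)=(\mo-A)^2+m^2-(\lambda-A_0)^2.
\]
The singular values of an operator are $s_1\ge s_2\ge\cdots$.

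\subsection{The Interacting Hamiltonian}\label{ham}

By \eqref{form} and the diamagnetic inequality, $B(\uA)^2\ge(1-\delta)((\mo-A)^2+m^2)$. So the norm of $\cH$ is equivalent to that of $H^1\oplus L^2$. The operator $H$ is symmetric and has the bounded inverse $f\mapsto(B(\uA)^{-2}(if_2-2A_0f_1),-if_1)$. Hence it is self-adjoint, and
\begin{align}
\la H^{-1}f,h\ra_\cH&=\la if_2-2A_0f_1,h_1\ra-i\la f_1,h_2\ra,\label{charge}\\
(H-\lambda)^{-1}(0,f)&=\big(iP(\lambda)^{-1}f,\ \lambda P(\lambda)^{-1}f\big),\qquad\lambda\notin\R.\label{res}
\end{align}
Suppose that $y$ is $C^1$ in time with values in $H_0^1(\Lambda)$ and $C^2$ with values in $L^2$. If $w$ is a solution with data in $\dom H$, differentiation gives
\begin{equation}\label{green}
\frac d{dt}\la(y,\dot y),(w,\dot w)\ra_\cH=\la\cP y,\dot w\ra.
\end{equation}

Solutions propagate with speed at most one. For bounded $A_0$ this is the usual local energy inequality. In general, replace $A_0$ by $A_01_{\{|A_0|\le n\}}$. The solutions with given data stay bounded in $H^1\oplus L^2$. Every weak limit solves the original Cauchy problem, and its Laplace transform is uniquely determined because $P(ik)$ is coercive for real $k$. So the support property passes to the limit.

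\subsection{The Wave and Scattering Operators}\label{wave}

Cook's argument gives the existence of $W_\pm$ if $\chi$ vanishes on a large ball. Free solutions tend to zero locally in $H^1\oplus L^2$. It follows that $W_\pm$ do not depend on $\chi$, that they are isometric, and that
\begin{equation}\label{weak}
e^{itH_0}\chi e^{-itH}f\rightharpoonup W_\pm^*f\qquad(t\to\pm\infty),\quad f\in\cH.
\end{equation}
For the same reason, a change of gauge replaces $W_\pm$ by $gW_\pm$ and leaves $S$ unchanged.

Since $S$ commutes with $H_0$, $USU^{-1}$ is diagonal. Complex conjugation interchanges its entries and replaces $(\uA,\nu)$ by $(-\uA,-\nu)$. It is therefore enough to treat the upper entries, which in Section \ref{high} we also call $S_v$ and $S_\infty$.

\subsection{High-Momenta Limit of the Scattering Operator}\label{high}

\subsubsection{The Free Evolution and an Approximate Solution}

Fix $\tau\in C_0^\infty(B_{1/16})$ equal to $1$ near $0$, and let $v$ be large. Put $\iota_v\phi=U^{-1}(e^{iv\nu\cdot x}\phi,0)$ and
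\[
k_v(p)=v\big(\omega(p+v\nu)-v-\nu\cdot p\big)=\frac{v\,(p^2-(\nu\cdot p)^2+m^2)}{\omega(p+v\nu)+v+\nu\cdot p}.
\]
The free solution with data $\iota_v\tau(\mo/v)\phi$ is
\[
u_\phi=2^{-1/2}e^{iv(\nu\cdot x-t)}\omega(\mo+v\nu)^{-1}\phi_t,\qquad\phi_t:=e^{-it\nu\cdot\mo-itk_v(\mo)/v}\tau(\mo/v)\phi.
\]
Let $\phi^0_t=\phi(\cdot-t\nu)$, and let $\Gamma_t$ be the indicator function of $\{|x-t\nu|>|t|/2\}$.

\begin{lemma}\label{free}
Let $\|\phi\|_*\le1$ and $u=u_\phi$.

(i) If $f$ is one of $vu$, $\nabla_{t,x}u$, $v(i\partial_t-v)u$, $v(\mo-v\nu)u$, then $\|f(t)\|\le C$ and $\|\Gamma_tf(t)\|\le C\la t\ra^{-3}$.

(ii) After division by $2^{-1/2}e^{iv(\nu\cdot x-t)}$, the functions $vu$, $i\dot u$, $\mo u$ differ from $\phi_t^0$, $\phi^0_t$, $\nu\phi_t^0$ by remainders $r_t$ with
\[
\|r_t\|\le C\min(1,\la t\ra/v),\qquad\|\Gamma_tr_t\|\le Cv^{-1}\la t\ra^{-2}.
\]
In particular, $\int\|r_t\|_{L^2(Z)}dt\le C_Z/v$ for every bounded set $Z$.
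\end{lemma}

\begin{proof}
On $\supp\tau$ the functions $v^{-2}k_v(vp)$ are bounded in $C^\infty$, and their gradients have length at most $1/8$. Let $|t'|\le|t|$ and $|t|\ge1$. By integration by parts, the kernel of $e^{-it\nu\cdot\mo-it'k_v/v}\tau(\mo/v)$ is $O(v^3(v|x-y-t\nu|)^{-l})$ for every $l$ where $|x-y-t\nu|\ge|t|/4$. Splitting $h$ at $|y|=|t|/4$ gives
\[
\|\Gamma_te^{-it\nu\cdot\mo-it'k_v/v}\tau(\mo/v)h\|\le C\la t\ra^{-3}\|\la x\ra^3h\|,
\]
which is trivial for $|t|\le1$. On $|p|\le v/8$, the multipliers in (i) and $k_v$ are $O(\la p\ra^2)$ with all their derivatives, uniformly in $v$. This proves (i). For (ii), use also $e^{-itk_v/v}-1=-\frac iv\int_0^te^{-it'k_v/v}k_v\,dt'$ and $\|\la x\ra^3(1-\tau(\mo/v))\phi\|\le Cv^{-2}$.
\end{proof}

Let $\tA\in C^2(\R^3)$ be any potential satisfying \eqref{reg}, and let $\tilde\cP$ be its Klein-Gordon operator. Let $\chi$ be a cutoff that equals $1$ outside a bounded set $Z$, and suppose that $\phi^0_t=0$ on $Z$ for all $t$. Define
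\[
\Phi_\pm(x)=\int_{\pm\infty}^0(\tilde A_0-\nu\cdot\tilde A)(x+t\nu)\,dt,\qquad\phi_-=\phi,\qquad\phi_+=e^{i(\Phi_+-\Phi_-)}\phi.
\]
Take $T=v^{1/(1+\zeta-\mu)}$ if $\mu<2$, and $T=\max(v,v^{1/(\zeta-1)})$ otherwise. We set
\[
y=\chi e^{-i\Phi_\pm}u_{\phi_\pm}\quad(0<\pm t<T),\qquad y=\chi u_{\phi_\pm}\quad(\pm t>T).
\]
Derivatives of $y$ are taken on each interval separately. Let $J$ be the sum of the $\cH$-norms of the three jumps of $(y,\dot y)$.

\begin{lemma}\label{approx}
If $\|\phi\|_*\le1$, then $\int\|\tilde\cP y\|\,dt\le C\epsilon(v)$ and $J\le C(T^{1-\zeta}+v^{-1})\le C\epsilon(v)$.
\end{lemma}

\begin{proof}
The phases are bounded in $C^2$, so $\|\phi_+\|_*\le C$. By Lemma \ref{free}(ii), the terms with derivatives of $\chi$ contribute $O(1/v)$. Put $A'=\tilde A+\nabla\Phi_\pm$ and $u=u_{\phi_\pm}$. Since $\nu\cdot A'=\tilde A_0$,
\begin{equation}\label{err}
e^{i\Phi_\pm}\tilde\cP e^{-i\Phi_\pm}u=2\tilde A_0(i\partial_t-v)u-2A'\cdot(\mo-v\nu)u+(|A'|^2-\tilde A_0^2+i\operatorname{div}A')u.
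\end{equation}
The coefficients are bounded. For $\pm t>0$ they are $O(\la t\ra^{-\zeta}+\la t\ra^{1-\mu})$ where $\Gamma_t=0$. For $|t|>T$ we use instead that $\tilde\cP-\cP_0$ has first order and coefficients $O(\la x\ra^{-\zeta})$. Lemma \ref{free}(i) gives
\[
\int\|\tilde\cP y\|\,dt\le\frac Cv\Big(1+\int_0^T\la t\ra^{1-\mu}dt\Big)+CT^{1-\zeta}\le C\epsilon(v).
\]
At $t=\pm T$ we have $\Phi_\pm=O(T^{1-\zeta})$ where $\Gamma_t=0$, which bounds the two outer jumps. At $t=0$, both limits of $(y,\dot y)$ are within $O(1/v)$ of $2^{-1/2}\chi e^{iv\nu\cdot x-i\Phi_-}(\phi/v,-i\phi)$ in $H^1\oplus L^2$.
\end{proof}

For $\psi\in C_0^\infty(\R^3)$, let $w$ be the solution with data $W_+\iota_v\psi$. Integration of \eqref{green} over $\R$ gives
\begin{equation}\label{main}
\la S_v\phi-\phi_+,\psi\ra=-\int\la\cP y,\dot w\ra\,dt+O(J+v^{-2}\|\phi\|_*)\|\psi\|.
\end{equation}

\subsubsection{Proof of Theorem \ref{limit}}

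(b) Take $\tA=\kappa\uA$, $Z=\{\kappa\ne1\}$ and $\chi=\vartheta\circ\kappa$, where $\vartheta$ is smooth, vanishes below $1/2$ and equals $1$ near $1$. Then $\phi_+=S_\infty\phi$. On $\supp\chi$ the operator $\cP-\tilde\cP$ has first order, with bounded coefficients that vanish almost everywhere outside $Z$. Lemmata \ref{free}(ii) and \ref{approx} give $\int\|\cP y\|dt\le C\epsilon(v)\|\phi\|_*$. As $\|\dot w\|\le\|\psi\|$, \eqref{main} proves the claim.

(a) By density we may take $\phi\in C_0^\infty(\Lambda_\nu)$. Choose $Z$ and $\chi$ as above. For $\tA\in C_0^\infty(\R^3)$ put
\[
\eta=\int\big\||\uA-\tA|\,\phi_t^0\big\|\,dt.
\]
Since $\uA\in L^2_{\rm loc}(\Lambda)$ and $\zeta>1$, we can make $\eta$ arbitrarily small. Minkowski's inequality gives $\|\phi_+-S_\infty\phi\|\le2\eta$.

We have $\|A_0\dot w\|+\|\nabla\dot w\|\le C\|H_0\iota_v\psi\|\le C_\psi v$. In the terms $(A_0^2-\tilde A_0^2)y$ and $\mo\cdot(A-\tilde A)y$, move the factors $A_0+\tilde A_0$ and $\mo$ onto $\dot w$. For large $v$ this gives
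\[
|\la(\cP-\tilde\cP)y,\dot w\ra|\le C_\psi\big\||\uA-\tA|\,(v|y|+|\nabla_{t,x}y|)\big\|,
\]
with $C_\psi$ independent of $\tA$. Now apply Lemma \ref{free}(ii). The main terms contribute at most $C_\psi\eta$ to the time integral, and the remainders contribute $o(1)$. Indeed, $\int\|\la x\ra^{-\zeta}r_t\|dt\to0$. On a ball $B_R$ we have $\int\|r_t\|_{L^\infty(B_R)}dt=O(1/v)$, by the lemma for the derivatives of $\phi_\pm$, while $\uA\in L^2(B_R\cap\supp\chi)$.

By \eqref{main}, $\limsup|\la(S_v-S_\infty)\phi,\psi\ra|\le C_\psi\eta$. Thus $S_v\phi\rightharpoonup S_\infty\phi$. Since $\|S_v\phi\|\le\|\phi\|=\|S_\infty\phi\|$, the convergence is strong. \qed

\subsubsection{Proof of Theorem \ref{sharp}}

(a) $S_v$ commutes with $2v\nu\cdot\mo+\mo^2$, and $S_\infty$ commutes with $\nu\cdot\mo$. If the error is $o(1/v)$, letting $v\to\infty$ gives $[S_\infty,\mo^2]=0$ on $C_0^\infty(\Lambda^\circ_{\kappa,\nu})$. Hence $\nabla S_\infty=0$ there.

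(b) Choose coordinates $x=(x_\perp,x_3)$ such that $\nu=e_3$ and $\kappa=1$ on $\{|x_\perp|\le2\}$. Let $0\neq\phi\in C_0^\infty(B_1)$ and $c_0=m/2$. In both examples below $S_\infty\phi=\phi$. Take $\psi=\phi$. By Duhamel's formula, $\|\dot w-\dot y\|\le\int\|\cP y\|dt+J+Cv^{-2}$, so \eqref{main} becomes
\begin{equation}\label{var}
\la(S_v-1)\phi,\phi\ra=-\int\la\cP y,\dot y\ra dt+O\Big(J+v^{-2}+\big({\textstyle\int}\|\cP y\|dt\big)^2\Big).
\end{equation}

\emph{The case $\zeta<2$.} Let $f(x_\perp)\ge0$ be smooth, with $f=0$ for $|x_\perp|\le1$ and $f=|x_\perp|$ for $|x_\perp|\ge2$. Then
\[
A_0=c_0\la x\ra^{-\zeta}\frac{f\la x\ra^{\zeta-\mu}}{1+f\la x\ra^{\zeta-\mu}}\asymp\min\big(f\la x\ra^{-\mu},\la x\ra^{-\zeta}\big)
\]
satisfies \eqref{reg}. Here we take $y=\chi u_\phi$ for all $t$, so \eqref{var} holds with $J=0$. Up to terms with time integral $O(1/v)$, we have $\|\cP y\|=\sqrt2\|A_0\phi_t\|$ and $\la\cP y,\dot y\ra=i\la A_0\phi_t,\phi_t\ra$.

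Put $e(t)=\min(\la t\ra^{1-\mu}/v,\la t\ra^{-\zeta})$. Differentiation in momentum space gives $\|f\phi_t\|=\|f(\phi_t-\phi_t^0)\|\le C\la t\ra/v$. Together with Lemma \ref{free}(ii), this gives $\|A_0\phi_t\|\le Ce(t)+Cv^{-1}\la t\ra^{-2}$. Hence $\int\|\cP y\|dt\le C\epsilon(v)$.

For $t\ge C_0v$, with $C_0$ large, the same differentiation gives $\||x_\perp|\phi_t\|\ge ct/v$ and $\||x_\perp|^2\phi_t\|\le C(t/v)^2$. By the Schwarz inequality, a fixed fraction of $|\phi_t|^2$ lies in $|x_\perp|\ge ct/(2v)$. Since $\|\Gamma_t\phi_t\|\le C\la t\ra^{-3}$, we get $\la A_0\phi_t,\phi_t\ra\ge c'e(t)$ for these $t$. Finally, $A_0\ge0$, $\int_{C_0v}^\infty e(t)dt\ge c\,\epsilon(v)$, and $v^{-1}+\epsilon(v)^2=o(\epsilon(v))$. So \eqref{var} gives the lower bound.

\emph{The case $\zeta=\mu=2$.} Let $A_0=\partial_3\Phi$ with $\Phi=c_0\la x\ra^{-1}\sin x_1$, and take $y$ as in Lemma \ref{approx}. Then $\Phi_\pm=\Phi$, $T=v$ and $J=O(1/v)$. Up to terms with time integral $O(1/v)$, \eqref{err} equals $-((\partial_1\Phi)\mo_1+\mo_1(\partial_1\Phi))u$. Lemma \ref{free}(ii), for $\phi$ and $\mo_1\phi$, gives
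\[
\int\la\cP y,\dot y\ra dt=-\frac{ic_0}v\re\la\cos(x_1)\mo_1\phi,\phi\ra\int_{-v}^v\frac{dt}{\la t\ra}+O(1/v).
\]
Choose $\phi$ so that this real part is not zero, and apply \eqref{var}. \qed

\subsection{Inverse Scattering: Proof of Theorem \ref{global}}\label{inv}

Section \ref{wave} and Theorem \ref{limit}(a) give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). We now assume (iv), with $I$ compact. An index $j=1,2$ refers to the $j$-th configuration.

\subsubsection{The Potentials Outside a Ball}

Let $\uA'=\uA^{(2)}-\uA^{(1)}$, and consider a plane that misses a large ball. The integral of $A'\cdot\nu-A_0'$ over a line in this plane lies in $2\pi\mathbb Z$. It is continuous, and it tends to zero when the line is translated to infinity. So it vanishes. Reversing $\nu$, we see that $A_0'$ and $A'\cdot\nu$ have zero integrals separately.

The X-ray transform in the plane is injective on continuous functions $h=O(\la x\ra^{-\zeta})$. Indeed, it determines $|x|^{-1}*h$, and $h\in L^p$ for some $1<p<2$. Hence $A_0'=0$ outside the ball. Next, mollify $A'$ and differentiate its line integrals transversally. The same argument shows that the component of $\operatorname{curl}A'$ normal to each such plane vanishes. Thus $A'=\nabla\theta$ outside a ball, and we can take $\theta\to0$ at infinity because $\zeta>1$. After a change of gauge,
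\[
\uA^{(1)}=\uA^{(2)}\quad\text{in }O:=\{|x|>R\},
\]
where $R$ is so large that item 3 of Assumption \ref{ass} holds in $O$.

\subsubsection{The Solutions Outside a Ball}

Fix $1/2<a<\zeta/2$ and a cutoff $\chi$ supported in $O$. For either configuration,
\[
(-\Delta+m^2-\lambda^2)\chi=\chi P(\lambda)+Q(\lambda),
\]
where $Q(\lambda)$ has first order and coefficients $O(\la x\ra^{-\zeta})$ supported in $O$. Let $R_0(\lambda)=(-\Delta+m^2-\lambda^2)^{-1}$. We use three classical facts, for $\lambda>m$ and $b>1/2$.
\begin{itemize}
\item $R_0:L^2_b\to H^2_{-b}$ has norm-continuous boundary values $R_0(\lambda\pm i0)$ \cite{agmon}.
\item If $f\in L^2_b$ and $\im\la R_0(\lambda\pm i0)f,f\ra=0$, then $R_0(\lambda\pm i0)f\in H^2_{b-1}$ \cite{agmon}.
\item Let $k>0$. If $|(\Delta+k^2)h|\le C|x|^{-\zeta}(|h|+|\nabla h|)$ in $O$, and $h\in H^1_n(O)$ for all $n$, then $h=0$ \cite[Section 17.2]{hor}.
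\end{itemize}
The second fact allows us to gain the weight $\zeta-1$ repeatedly. Together with the third it shows that, for $h\in H^1_{-a}(O)$ with $P(\lambda)h=0$ in $O$,
\begin{equation}\label{rellich}
\chi h=R_0(\lambda\pm i0)Qh,\quad\im\la Qh,\chi h\ra=0\qquad\Longrightarrow\qquad h=0\text{ in }O.
\end{equation}

\begin{lemma}\label{lap}
$P(\lambda)^{-1}:L^2_a\to H^1_{-a}$ is uniformly bounded for $\re\lambda\in I$, $0<|\im\lambda|\le1$. Solutions with data in $\Ran1_I(H)$ belong to $L^2(\R;H^1_{-a})$.
\end{lemma}

\begin{proof}
Coercivity gives $\|h\|_{H^1_{-a}}\le C(\|h\|_{L^2_{-a}}+\|P(\lambda)h\|_{L^2_{-a}})$. If the bound fails, there are $\lambda_n\to\lambda\in I$, say from above, and $h_n$ with $\|h_n\|_{L^2_{-a}}=1$ and $P(\lambda_n)h_n\to0$ in $L^2_a$. The functions $\chi h_n=R_0(\lambda_n)(\chi P+Q)h_n$ are bounded in $H^2_{-b}$ for $1/2<b<a$. So a subsequence of $h_n$ converges in $L^2_{-a}$, and weakly in $H^1_{-a}$, to some $h\ne0$. It satisfies $P(\lambda)h=0$ and $\chi h=R_0(\lambda+i0)Qh$.

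Since $Ph=0$, the number $\la P\chi h,\chi h\ra=\la P(1-\chi)h,(1-\chi)h\ra$ is real. It differs from $\la Qh,\chi h\ra$ by a symmetric form in $\chi h$ that converges absolutely, because $2a<\zeta$. By \eqref{rellich}, $h=0$ in $O$. Theorem \ref{ucp}, applied to $e^{-i\lambda t}h$, gives $h=0$, a contradiction.

By \eqref{res} and Kato's theory of local smoothness \cite[Theorem XIII.30]{rs}, the map $f\mapsto\la x\ra^{-a}f_2$ is $H$-smooth on $I$. Apply this to $H^{-1}f$, $f$ and $Hf$. We get $u,\dot u,\ddot u\in L^2(\R;L^2_{-a})$, and coercivity gives the last assertion.
\end{proof}

\begin{lemma}\label{norad}
Let $w\in L^2(\R;H^1_{-a}(O))$ solve $\cP w=0$ in $\R\times O$, with $\supp\hat w\subset I$. Suppose that $\chi(w,\dot w)\in C(\R;\cH_0)$ and that $e^{itH_0}\chi(w,\dot w)\rightharpoonup0$ as $t\to\pm\infty$. Then $w=0$.
\end{lemma}

\begin{proof}
Let $f=\cP_0\chi w\in L^2(\R;L^2_a)$, so $\hat f=Q\hat w$. Let $h$ have spatial Fourier transform in $C_0^\infty(\R^3\setminus\{0\})$. Then $\|\omega(\mo)^{-1}\sin(t\omega(\mo))h\|_{L^2_{-a}}=O(\la t\ra^{-a})$ is square integrable. Duhamel's formula, started at either infinity, gives
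\[
\la\chi w(t),h\ra=\int_{\mp\infty}^t\big\la f(t'),\omega(\mo)^{-1}\sin((t-t')\omega(\mo))h\big\ra dt'.
\]
Hence $\chi\hat w(\lambda)=R_0(\lambda\pm i0)\hat f(\lambda)$ for both signs and almost every $\lambda$. In particular $\la\hat f,\chi\hat w\ra$ is real, and \eqref{rellich} applies.
\end{proof}

\begin{lemma}\label{T}
There is a unitary $\cT:\cH_1\to\cH_2$ such that $\cT H_1=H_2\cT$ and $\cT f=f$ in $O$ for all $f\in\cH_1$.
\end{lemma}

\begin{proof}
For $\psi\in\Ran1_I(H_0)$ let $u_j$ be the solution with data $W_{-,j}\psi$. By \eqref{weak}, its free asymptotes are $\psi$ and $S^{(j)}\psi$, which do not depend on $j$. Lemmata \ref{lap} and \ref{norad} give $u_1=u_2$ in $\R\times O$.

Let $F=\theta(t)h(x)$, with $h\in C_0^\infty(O)$ and $\hat\theta\in C_0^\infty(I^\circ)$. Consider the advanced solutions
\[
(w_j,\dot w_j)(t)=-\int_t^\infty e^{-i(t-t')H_j}(0,F(t'))\,dt'.
\]
Insert $e^{-\varepsilon(t'-t)}$ and let $\varepsilon\downarrow0$. By Lemma \ref{lap}, $w_j\in L^2(\R;H^1_{-a})$ and $\hat w_j=\hat\theta(\lambda)P_j(\lambda-i0)^{-1}h$. The free asymptote of $w_j$ at $+\infty$ is zero. At $-\infty$ it is $\psi_j=-W_{-,j}^*\hat\theta(H_j)(0,h)\in\Ran1_I(H_0)$. Since $\la\psi_j,\psi\ra=-\int\la F,\dot u_j\ra dt$, we have $\psi_1=\psi_2$. Lemma \ref{norad} gives $w_1=w_2$ in $\R\times O$.

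Thus, for $h,h'\in C_0^\infty(O)$, the holomorphic function $\la(P_1(\lambda)^{-1}-P_2(\lambda)^{-1})h,h'\ra$ has zero boundary values on $I$ from below. It vanishes in the lower half-plane and, by taking adjoints, in the upper one. By \eqref{res}, the map
\[
\cT:e^{-itH_1}(0,h)\mapsto e^{-itH_2}(0,h),\qquad t\in\R,\quad h\in C_0^\infty(O),
\]
extends to a unitary operator between the closed spans of these vectors.

As $H_j$ is invertible, the time averages of any solution tend to zero. So $\dot u=0$ on $\R\times O$ implies $u=0$ there. With Theorem \ref{ucp}, this shows that the spans are all of $\cH_j$. Finally, $\cT$ fixes the vectors $(0,h)$, so the solutions with data $f$ and $\cT f$ have equal time derivatives in $O$. By averaging again, they are equal in $O$.
\end{proof}

\subsubsection{The Interior}

Let $\mathcal U\subset\Lambda_1\cap\Lambda_2$ be the set of points near which there is a measurable $g$, $|g|=1$, such that $\cT f=gf$ for all $f\in\cH_1$. The set $\mathcal U$ is open and contains $O$. The function $g$ is determined by $\cT$, so it is single-valued on $\mathcal U$.

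\begin{lemma}\label{local}
Let $x_0\in\mathcal U$ and $B(x_0;4\rho)\subset\Lambda_1\cap\Lambda_2$. Then $B(x_0;\rho/2)\subset\mathcal U$. In this ball $A_0^{(1)}=A_0^{(2)}$ and $A^{(2)}=A^{(1)}-i\bar g\nabla g$.
\end{lemma}

\begin{proof}
Let $B'=B(x_0;\rho)$, and let $B\subset\mathcal U\cap B'$ be a ball centered at $x_0$. Suppose that $y\in B$ and $\overline{B(y;r)}\subset\Lambda_1\cap\Lambda_2$. By finite speed of propagation and Theorem \ref{ucp}, the data of a solution vanish on $B(y;r)$ if and only if the solution vanishes on $(-r+\varepsilon,r-\varepsilon)\times B(y;\varepsilon)$ for all small $\varepsilon$. The last property is preserved by $\cT$ and $\cT^{-1}$. Therefore
\begin{equation}\label{balls}
f=0\text{ on }B(y;r)\iff\cT f=0\text{ on }B(y;r).
\end{equation}
Suppose that $\supp f\subset\overline{B(y;r)}$, and let $h$ be a pair of test functions supported outside this closed ball. By \eqref{balls}, $\cT^{-1}h$ vanishes near $\supp f$. The form \eqref{charge} is local and is preserved by $\cT$, so $\la H_2^{-1}\cT f,h\ra_{\cH_2}=0$. It follows that $\supp\cT f\subset\overline{B(y;r)}$.

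Consequently, if $x\in\overline{B'}$ and $\supp f\subset B(x;\varepsilon)$ with $\varepsilon<\rho$, then
\[
\supp\cT f\subset\big\{x':\big||x'-y|-|x-y|\big|\le\varepsilon\text{ for all }y\in B\big\}.
\]
By compactness, these sets shrink to $\{x\}$ as $\varepsilon\to0$, uniformly in $x$. A partition of unity gives $\supp\cT f\subset\supp f$ whenever $\supp f\subset\overline{B'}$.

The bounded map $h\mapsto\cT(0,h)$ on $L^2(B')$ therefore commutes with the indicator functions of cubes. So $\cT(0,h)=(g_1h,gh)$ for bounded functions $g_1,g$. Since $g_1h\in H^1$ for every $h\in L^2(B')$, we have $g_1=0$. Unitarity gives $|g|=1$.

For $h\in H_0^1(B')$ we have $(0,h)\in\dom H_1$. The relation $\cT H_1=H_2\cT$ shows that $gh\in H^1$ and
\[
\cT(h,0)=\big(gh,\,-2i(A_0^{(2)}-A_0^{(1)})gh\big).
\]
This vector is orthogonal to $\cT(0,h')$ for all $h'\in L^2(B')$. Hence $A_0^{(1)}=A_0^{(2)}$ in $B'$, and $\cT f=gf$ for $f$ compactly supported in $B'$. A general $f$ is the sum of such data and data that vanish on $B(x_0;\rho/2)$. By \eqref{balls}, $\cT f=gf$ in that ball.

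Finally, $\|\cT(h,0)\|=\|(h,0)\|$ means that
\[
\|(\mo-i\bar g\nabla g-A^{(2)})h\|=\|(\mo-A^{(1)})h\|.
\]
Take $h=e^{i\xi\cdot x}h_0$ with $h_0\in C_0^\infty(B')$ real, square, and compare the terms linear in $\xi$. This gives the last assertion.
\end{proof}

By Lemma \ref{local}, $\mathcal U$ contains the unbounded component $\mathcal O$ of $\Lambda_1\cap\Lambda_2$. Let $0\le h\in C_0^\infty(\Lambda_1)$, and let $h'\in H_0^1(\Lambda_2)$ be the first component of $\cT(h,0)$. The function $\min(h,|h'|)$ belongs to $H_0^1(\Lambda_1\cap\Lambda_2)$ and equals $h$ on $\mathcal O$. Hence $h1_{\mathcal O}\in H^1(\R^3)$, and so $1_{\mathcal O}\in H^1_{\rm loc}(\Lambda_1)$. As $\Lambda_1$ is connected, $1_{\mathcal O}=1$ almost everywhere in $\Lambda_1$. Thus the interior of $K_2$ does not meet $\Lambda_1$, and $K_2\subset K_1$. By symmetry $K_1=K_2$, so $\mathcal U=\Lambda$. Lemma \ref{local} now gives (i). \qed

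\subsection{The Aharonov-Bohm Effect}\label{flux}

\paragraph{Proof of Corollary \ref{ab}.} Apply Theorem \ref{global}. If both magnetic potentials are continuous, $g$ is $C^1$. The form $-i\bar g\,dg$ is closed and has periods in $2\pi\mathbb Z$. \qed

\paragraph{Proof of Proposition \ref{example}.} Let $K=\overline{B_3}\setminus\{|x_\perp|<1/2\}$, with the edges slightly rounded. Take $\vartheta\in C_0^\infty(1,2)$ with integral $1$. Put $A=\pi\vartheta(x_3+3/2)e_3$ in the tunnel, $A=0$ elsewhere, and
\[
A_0(x)=\int(r^2-|x|^2)_+^{-1/2}\vartheta(r)\,dr.
\]
Both potentials are smooth in $\Lambda$ and vanish outside $B_2$. A line in $\Lambda$ that meets $B_2$ runs through the whole tunnel and meets $B_1$. On such a line $\int A\cdot\nu=\pm\pi$ and $\int A_0=\pi$. Hence $S_\infty=1$. For large $r$, the dilation $(K,\uA)\to(rK,r^{-1}\uA(\cdot/r))$ ensures \eqref{form} and preserves all these integrals. \qed

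\subsection{Some Technicalities: Unique Continuation (Proof of Theorem \ref{ucp})}\label{tec}

Put $\delta'=(1+\delta)/2$. For $x_0$ in a compact subset of $\Lambda$ there is a uniform $\rho_0>0$ such that
\begin{equation}\label{locform}
\|1_{B(x_0;\rho_0)}A_0\phi\|^2\le\delta'\|\nabla\phi\|^2,\qquad\phi\in C_0^\infty(\R^3).
\end{equation}
Indeed, apply \eqref{form} to $\xi\phi$, where $\xi$ decreases from $1$ to $0$ linearly in $\ln|x-x_0|$ between the radii $\rho_0$ and $\sqrt{\rho_0}$. Then use Sobolev's inequality and $\|\xi\|_{L^3}+\|\nabla\xi\|_{L^3}\to0$ as $\rho_0\to0$.

Take $x_0=0$. By a chain of small balls along a path, it is enough to prove that, for $4\rho\le\rho_0$ and $\rho<T$,
\begin{equation}\label{goal}
u=0\text{ on }(-T,T)\times B_\rho\quad\Longrightarrow\quad u=0\text{ on }(-T+\rho,T-\rho)\times B_{2\rho}.
\end{equation}

\subsubsection{Estimates on the Cylinder}

With $s=\ln|x|$ we identify $\R^3\setminus\{0\}$ with $\mathcal C=\R\times\mathbb S^2$. Then
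\[
|x|^{5/2}(-\Delta)|x|^{-1/2}=L_*:=-\partial_s^2+D^2,\qquad D=(-\Delta_{\mathbb S^2}+1/4)^{1/2}.
\]
The eigenvalues of $D$ are $\gamma=\frac12,\frac32,\dots$. Its spectral projections have kernels $\frac\gamma{2\pi}P_{\gamma-1/2}(\cos\theta)$, where $P_l$ are the Legendre polynomials and $\theta$ is the angle. The kernel of $L_*^{-1}$ is $G_*=\frac1{4\pi}(2\cosh s-2\cos\theta)^{-1/2}$.

Let $\sigma$ be the variable dual to $s$. For a large integer $N$ put
\[
L_0=e^{-Ns}L_*e^{Ns},\qquad M=|L_0|=M_+M_-,\qquad M_\pm=\big((\gamma\pm N)^2+\sigma^2\big)^{1/2}.
\]
Note that $M\ge N\la\sigma\ra/2$. Let $X$ be $H^1(\mathcal C)$ with the norm $\|M^{1/2}w\|$. Its dual $X^*$ has the norm $\|M^{-1/2}w\|$.

\begin{lemma}\label{cyl}
Let $V\in L^2(\mathcal C)$ be real, with $\|Vw\|^2\le\delta'\la L_*w,w\ra$. The following hold with $C$ depending only on $\delta'$.

(i) $\|Vw\|\le C\|w\|_X$.

(ii) $L_0-V^2:X\to X^*$ has an inverse of norm at most $C$.

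(iii) If $|V'|\le2|V|$, the operators $NV'$ and $V^2N\partial_sM^{-1}$, from $X$ to $X^*$, satisfy $s_j\le C\|V\|_{L^2}(N/j)^{1/2}$.
\end{lemma}

\begin{proof}
(i) Take an even Schwartz function $\Psi\ge0$, with $\Psi\ge1$ on $[-1,1]$ and Fourier transform supported in $[-1,1]$. Distinguishing $M_-\ge N$ from $M_-\asymp h$, we get
\[
\frac1M\le\frac C{\sigma^2+\gamma^2}+C\sum_{h}\frac1{Nh}\Psi\Big(\frac\sigma h\Big)\Big[\Psi\Big(\frac{\gamma-N}h\Big)+\Psi\Big(\frac{\gamma+N}h\Big)\Big],
\]
where $h$ runs over the powers of $2$ in $[1,2N]$. The bracket is even in $\gamma$. By finite speed of propagation for $\cos(tD)$, the kernel of the $h$-th term is supported in $\max(|s|,\theta)\le1/h$. It is bounded by its diagonal value, which is $O(h)$. So the kernel of the right side is bounded in modulus by $CG_*$. Hence
\[
\la M^{-1}Vf,Vf\ra\le C\la L_*^{-1}|Vf|,|Vf|\ra\le C\delta'\|f\|^2,
\]
which is the dual form of (i).

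(ii) Solving the equation on each eigenspace of $D$, we find that $L_0^{-1}$ has the kernel
\[
G=\frac1{4\pi}\sum_\gamma c_\gamma(s)P_{\gamma-1/2}(\cos\theta),\qquad c_\gamma(s)=e^{-Ns}\big(e^{-\gamma|s|}-1_{\{\gamma<N\}}e^{\gamma s}\big).
\]
It differs from $e^{-Ns}G_*$ by a smooth function. We use the Mehler-Dirichlet formula
\[
P_{\gamma-1/2}(\cos\theta)=\frac2\pi\int_\theta^\pi\frac{\sin\gamma\alpha}{\sqrt{2\cos\theta-2\cos\alpha}}\,d\alpha.
\]
For $s\ne0$, a change of the summation index gives
\[
\sum_\gamma c_\gamma(s)\sin\gamma\alpha=\sum_\gamma e^{-\gamma|s|}\sin\big((\gamma-N\operatorname{sgn}s)\alpha\big).
\]
The even part of this function in $s$ is $\cos N\alpha$ times
\[
\sum_\gamma e^{-\gamma|s|}\sin\gamma\alpha=\frac{\cosh(s/2)\sin(\alpha/2)}{\cosh s-\cos\alpha}\ge0.
\]
The case $N=0$ gives $G_*$. So the even part of $G$, which is the kernel of the Hermitian part of $L_0^{-1}$, has modulus at most $G_*$. Therefore $\re\la VL_0^{-1}Vf,f\ra\le\delta'\|f\|^2$. By (i), $VL_0^{-1}V$ is bounded on $L^2$, and so $\|(1-VL_0^{-1}V)^{-1}\|\le(1-\delta')^{-1}$. The required inverse is
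\[
L_0^{-1}+L_0^{-1}V(1-VL_0^{-1}V)^{-1}VL_0^{-1}.
\]

(iii) A multiplier $b(\sigma,\gamma)\ge0$ has the constant diagonal kernel $[b]:=(2\pi)^{-2}\sum_\gamma\gamma\int b\,d\sigma$. Let $\Pi_E=1_{\{M\le E\}}$. Since $M\le E$ implies $M_-\le\min(E/N,\sqrt E)$,
\[
[\Pi_E]\le C\min(E^2/N,E^{3/2}),\qquad[\Pi_EM^{-1}]\le CE/N.
\]
Also $N|\sigma|/M\le\min(1,N/\sqrt M)$. A dyadic summation gives $[N^2\sigma^2M^{-3}]\le CN$. Thus $VN\partial_sM^{-1}:X\to L^2$ has Hilbert-Schmidt norm at most $C\sqrt N\|V\|_{L^2}$. With (i), this proves the claim for the second operator.

For the first we use the argument of Rumin and Frank \cite{frank}. Let $w_1,\dots,w_n$ be orthonormal in $X$, and let $\varrho=\sum|w_j|^2$. Bessel's inequality gives $\sum|\Pi_Ew_j|^2\le CE/N$ pointwise. Therefore
\[
n=\int_{\mathcal C}\int_0^\infty\sum_j|(1-\Pi_E)w_j|^2dE\ge\int_{\mathcal C}\int_0^\infty\big(\sqrt\varrho-\sqrt{CE/N}\big)_+^2dE=cN\int_{\mathcal C}\varrho^2.
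\]
For two such systems it follows that $\sum_j|\la NV'w_j,w_j'\ra|\le C\|V\|_{L^2}\sqrt{nN}$. The supremum of the left side is $s_1+\dots+s_n\ge ns_n$.
\end{proof}

\subsubsection{A Holomorphic Left Inverse}

Fix $r_0\in[\rho,2\rho]$, and dilate $x$ and $t$ so that $r_0=1$. This preserves \eqref{locform}, and all constants below are uniform in $r_0$. For $Y\ge1$ and $|s|\le1/2$ let
\[
\Omega=\{z:|\re z|<1/2,\ |\im z|<Y\},\qquad k(s,z)=(1-z^2e^{2s})^{1/2},\qquad\varphi(s,z)=\int_0^sk(s',z)\,ds'.
\]
Then $\re k\ge1/2$ for $z\in\Omega$. We work in the shell $\Sigma=\{|s|<\ell\}$.

\begin{lemma}\label{inverse}
Given $Y\ge1$ and $q\ge0$, there is $\ell_0>0$ with the following property. Let $\ell\le\ell_0$ and $\eta>\int_\Sigma A_0^21_{\{|A_0|>q\}}dx$. For large $N$ there are functions $d_N(z)$ and operators $R_N(z):H^{-1}_{\rm comp}(\Sigma)\to L^2(\Sigma)$, holomorphic in $\Omega$, such that:

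(i) $R_N(z)P(Nz)f=d_N(z)f$ for $f\in H^1_{\rm comp}(\Sigma)$;

(ii) $d_N(0)=1$, and $d_N(\lambda/N)\to1$ for each $\lambda\in\R$;

(iii) with $C_N(z)=C$ for real $z$, and $C_N(z)=Ce^{C\eta N}$ otherwise, we have $|d_N(z)|\le C_N(z)$ and
\[
|\la R_N(z)f,g\ra|\le NC_N(z)\exp\Big(N\max_{\supp g}\re\varphi-N\min_{\supp f}\re\varphi\Big)\|f\|_{H^{-1}}\|g\|.
\]
The constant $C$ does not depend on $q,\ell,\eta,N$.
\end{lemma}

\begin{proof}
\emph{Conjugation.} We have
\[
e^{-N\varphi}(L_*-N^2z^2e^{2s})e^{N\varphi}=-\partial_s^2-2Nk\partial_s+D^2-N^2-N\frac{\partial k}{\partial s}.
\]
Put $k_0=k(0,z)$ and $L_z=-\partial_s^2-2Nk_0\partial_s+D^2-N^2$. Since $\re k_0\ge1/2$, the modulus of the symbol of $L_z$ is comparable to $M$. So $L_z:X\to X^*$ is an isomorphism, uniformly in $N$ and $z$.

Let $V=e^sA_01_{\{|A_0|>q\}}1_\Sigma$. It satisfies the hypothesis of Lemma \ref{cyl} by \eqref{locform}, and $\|V\|^2_{L^2}\le C\eta$. On functions compactly supported in $\Sigma$, the operator $e^{-N\varphi}|x|^{5/2}P(Nz)|x|^{-1/2}e^{N\varphi}$ agrees with
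\[
F(z)=L_z-V^2+2Nze^sV+\cE(z).
\]
Here $\cE(z)$ is holomorphic and consists of two parts.

The first part is $-2Nc(s)\partial_s$, where $c=(k-k_0)\vartheta(s/\ell)$ and $\vartheta\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. As $\|c\|_{H^1(\R)}\le C\ell^{1/2}$, multiplication by $c$ has norm $O(\ell^{1/2})$ on $H^{1/2}_s:=H^{1/2}(\R;L^2(\mathbb S^2))$. Since $N\|w\|^2_{H^{1/2}_s}\le C\|w\|_X^2$, this part has norm $O(\ell^{1/2})$ from $X$ to $X^*$.

The second part collects $N\partial k/\partial s$, the mass, $A$ and $A_01_{\{|A_0|\le q\}}$, all restricted to $\Sigma$. Its form is bounded by
\[
C_q\int_\Sigma\big(N|w||w'|+|\nabla w||w'|+|w||\nabla w'|\big).
\]
Sobolev's inequality in $s$ gives $\|1_\Sigma w\|\le C\ell^{1/4}N^{-1/2}\|w\|_X$. Splitting $w$ at frequency $2N$ gives $\|1_\Sigma\nabla w\|\le C(\ell^{1/4}N^{1/2}+1)\|w\|_X$. Altogether, $\|\cE(z)\|_{X\to X^*}\le C_q\ell^{1/4}$.

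\emph{Reduction to finite rank.} Let $F_0=L_0-V^2$ and $\Theta=L_z^{-1}L_0$. Then $1-\Theta=N\partial_sM^{-1}\Theta_1$, where $\Theta_1=2(1-k_0)ML_z^{-1}$ has norm $O(|z|)$ on $X$. Hence
\[
F(z)\Theta=F_0+V^2N\partial_sM^{-1}\Theta_1+Ne^sV\,(2z\Theta)+\cE\Theta.
\]
By Lemma \ref{cyl}, for $\ell_0$ small,
\[
F_0^{-1}F(z)\Theta=1+\cE_1(z)+\cK_0\Xi(z),\qquad\|\cE_1\|\le\tfrac14.
\]
Here $\Xi=(\Theta_1,2z\Theta)$ has norm $O(|z|)$, while $\cK_0:X\oplus X\to X$ is independent of $z$ and has $s_j(\cK_0)\le C(\eta N/j)^{1/2}$.

Take $n=\lceil C_1\eta N\rceil$ with $C_1$ large, and put $t_j=(n/j)^{1/2}$. Keep the first $n$ terms of the singular value decomposition of $\cK_0$, and add the contribution of the others to $\cE_1$. We obtain
\[
F_0^{-1}F(z)\Theta=(1+\cE_2(z))(1+\cK(z)),\qquad\|\cE_2\|\le\tfrac12,
\]
where $\cK(z)$ is holomorphic, has rank at most $n$, and satisfies $s_j(\cK(z))\le|z|t_j$.

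\emph{The determinant.} Let $h(y)=y^2/(1+y)$. We have $|(1+y)e^{-y}|\le e^{4h(|y|)}$ for $y\in\mathbb C$. Weyl's inequality \cite{simon} then gives $|\det_2(1+\cK)|\le\exp(4\sum h(s_j))$ for the regularized determinant of any operator of finite rank. For unit vectors $f,g$,
\[
{\det}_2(1+\cK)\la(1+\cK)^{-1}f,g\ra=e^{\la f,g\ra}{\det}_2\big(1+\cK+\la\cdot,g\ra f\big)-{\det}_2(1+\cK).
\]
A perturbation of rank one shifts the singular values by at most one place. So $\det_2(1+\cK(z))F(z)^{-1}:X^*\to X$ extends holomorphically to $\Omega$. Its norm, like the determinant itself, is at most $C\exp(C\sum_{j\le n}h(|z|t_j))$.

We define
\[
d_N(z)={\det}_2(1+\cK(z))\prod_{j=1}^n\Big(\frac{\sin zt_j}{zt_j}\Big)^{l},
\]
with an integer $l$ to be fixed. For real $y$, $|\sin y/y|\le e^{-\min(1,y^2)/6}$. For real $z\in\Omega$, let $j_0$ be the number of indices with $|z|t_j>1$. Then $nz^2\le j_0+1$, so $\sum_{j\le j_0}|z|t_j\le3j_0$. Hence
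\[
\sum_{j\le n}h(|z|t_j)\le3\sum_{j\le n}\min(1,z^2t_j^2).
\]
If $l$ is a large absolute constant, $d_N$ and $d_NF^{-1}$ are therefore bounded by $C$ for real $z$. In all of $\Omega$ they are bounded by $Ce^{Cn}$, because $\sum t_j\le2n$. For $z=\lambda/N$ we have $\sum z^2t_j^2=O(N^{-1}\ln N)$, which gives (ii).

Finally, let $R_N(z)=|x|^{-1/2}e^{N\varphi}\,d_NF^{-1}\,e^{-N\varphi}|x|^{5/2}$, restricted to $\Sigma$. Then (i) holds. For (iii), use $\|w\|_{X^*}\le CN^{1/2}\|w\|_{H^{-1}}$ and $\|w\|\le CN^{-1/2}\|w\|_X$, and cut off $e^{-N\varphi}$ to the $1/N$-neighborhood of $\supp f$.
\end{proof}

\subsubsection{Proof of \eqref{goal}}

By convolution in time, we may assume that $u$ and all its time derivatives are bounded in $H^1$. The function $\mathcal G(r)=1+\int_{|x|=r}A_0^2$ is integrable on $(0,\rho_0)$.

\paragraph{Step 1: Continuation with an integrable loss of time.} We claim that, for $\rho\le r<r'\le2\rho$,
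\begin{equation}\label{loss}
u=0\text{ on }(t_-,t_+)\times B_r\quad\Longrightarrow\quad u=0\text{ on }\Big(t_-+C\!\int_r^{r'}\!\mathcal G,\ t_+-C\!\int_r^{r'}\!\mathcal G\Big)\times B_{r'}.
\end{equation}
Normalize $r=1$, and apply Lemma \ref{inverse} with $Y=1$, $q=0$ and $\eta=\ell+\int_\Sigma A_0^2$. Let $\chi_1\in C_0^\infty(t_-,t_+)$ equal $1$ on $[t_-+\ell,t_+-\ell]$. Let $\chi_2(s)$ be smooth, equal to $1$ for $s\le2\ell/3$ and to $0$ for $s\ge5\ell/6$. Then $y=\chi_1\chi_2u$ has compact support in $\R\times\Sigma$, and
\[
\cP y=f_0+f_++f_-.
\]
Here $f_0$ is supported in $s\ge2\ell/3$, and $f_\pm$ in $|t-t_\pm|\le\ell$.

Let $\beta>0$ and $t_-+\ell+\beta<t<t_+-\ell-\beta$. Let $g\in L^2$ be supported in $|s|\le\ell/3$. By Lemma \ref{inverse} and dominated convergence,
\[
2\pi\la y(t),g\ra=\lim_{N\to\infty}N\int_{-1/4}^{1/4}e^{-iNzt-\beta Nz^2}\big\la R_N(z)(\hat f_0+\hat f_++\hat f_-)(Nz),g\big\ra\,dz.
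\]
By the bound for real $z$, the term with $f_0$ is $O(N^2e^{-N\ell/6})$. For $f_\pm$, move the contour to the semicircle $|z|=1/4$, $\pm\im z\ge0$. There $\|e^{-iNzt}\hat f_\pm(Nz)\|_{H^{-1}}\le Ce^{-\beta N|\im z|}$ and $\re z^2+|\im z|\ge1/16$. So these terms are $O(N^2e^{N(C\eta-\beta/16)})$. They tend to zero if $\beta$ is a large multiple of $\eta$.

Thus the radius increases by the factor $e^{\ell/3}$ with a loss of time at most $C\eta$. We iterate from $r$ to $r'$. The shells have bounded overlap, so letting $\ell\to0$ gives \eqref{loss}.

Now assume the hypothesis of \eqref{goal}. Let $r_*$ be the supremum of the $r\le2\rho$ such that $u$ vanishes in $B_r$ for all sufficiently small $|t|$. For $\rho\le r<r_*$, let $(b_-(r),b_+(r))\ni0$ be the largest subinterval of $(-T,T)$ on which $u$ vanishes in $B_r$. By \eqref{loss}, $r_*>\rho$, and the monotone functions $b_\pm$ are locally absolutely continuous on $[\rho,r_*)$.

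We show in Step 2 that $|b_\pm'|\le1$ almost everywhere. Then $|b_\pm|\ge T-\rho$ on $[\rho,r_*)$, and \eqref{loss} forces $r_*=2\rho$. This gives \eqref{goal}.

\paragraph{Step 2: The sharp speed.} Time reversal only changes the sign of $A_0$, so it is enough to consider $b=b_+$. For almost every $r_0\in(\rho,r_*)$, $b$ is differentiable at $r_0$, and Lebesgue's theorem gives
\begin{equation}\label{leb}
\lim_{q\to\infty}\ \lim_{\ell\to0}\ \ell^{-1}\int_\Sigma A_0^21_{\{|A_0|>q\}}\,dx=0\qquad(q\in\mathbb N).
\end{equation}
Take such an $r_0$, normalize it to $1$, and regard $b$ as a function of $s$. Suppose that $b'(0)=-c$ with $c>1$, and put
\[
\Upsilon(z)=\re(1-z^2)^{1/2}-c\,\im z.
\]
This function is positive near $0$, and negative at $iY/2$ if $Y$ is large. Fix such a $Y$. Fix also a connected open set $\Omega'\Subset\Omega\cap\{\im z>0\}$ on which $\Upsilon$ takes both signs, and which contains a closed disc $\mathbb D\subset\{|z|<1/2\}$.

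Let $\varepsilon>0$ be small. By \eqref{leb} we can choose $q$, and then $\ell\le\varepsilon$, so that Lemma \ref{inverse} holds with $\eta=\varepsilon\ell$, and $|b(s)-b(0)+cs|\le\varepsilon|s|$ for $|s|\le\ell$. In what follows, the constants in the exponents do not depend on $\varepsilon,q,\ell$.

For $\im\lambda\ge1$ put
\[
w(\lambda)=\int_0^\infty e^{i\lambda(t-b(0))}u(t)\,dt.
\]
Since $u$ vanishes in $\Sigma$ for small $|t|$, we have $P(\lambda)w=0$ in $\Sigma$. Moreover,
\[
\|w(\lambda)\|_{H^1(\{s<s_1\})}\le Ce^{(cs_1+\varepsilon\ell)\im\lambda},\qquad|s_1|\le\ell.
\]
Let $\chi_3\in C_0^\infty(-\ell,\ell)$ equal $1$ for $|s|\le(1-\varepsilon)\ell$. Then $P(\lambda)\chi_3w=f_+(\lambda)+f_-(\lambda)$, where $f_\pm$ is supported in $|s\mp\ell|\le\varepsilon\ell$. For $g\in L^2$ supported in $|s|\le\varepsilon\ell$, define the holomorphic functions
\[
h_\pm(z)=\la R_N(z)f_\pm(Nz),g\ra,\qquad\text{so that}\qquad h_++h_-=d_N(z)\la w(Nz),g\ra.
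\]
For large $N$, Lemma \ref{inverse} gives, on $\Omega'$,
\[
|h_\pm|\le e^{N\ell(\mp\Upsilon+C\varepsilon)},\qquad|h_++h_-|\le e^{C\varepsilon\ell N}.
\]
At each point one of $|h_\pm|$ is at most $e^{C\varepsilon\ell N}$. Hence both are at most $2e^{C\varepsilon\ell N}$ throughout $\Omega'$. In addition, $h_\pm$ is exponentially small on a fixed disc where $\pm\Upsilon>0$. By the two-constants theorem there is $c_1>0$, independent of $\varepsilon$, such that
\[
|d_N(z)\la w(Nz),g\ra|\le e^{N\ell(-c_1+C\varepsilon)},\qquad z\in\mathbb D.
\]

Since $d_N(0)=1$ and $\ln|d_N|\le C\varepsilon\ell N$, the mean value inequality on $|z|<1/2$ shows that the mean of $\ln|d_N|$ over $\mathbb D$ is at least $-C'\varepsilon\ell N$. So, if $\varepsilon$ is small, the mean of $N^{-1}\ln|\la w(Nz),g\ra|$ over $\mathbb D$ is at most $-c_1\ell/2$ for all large $N$.

Suppose that $\la u(t),g\ra$ is not identically zero on $(0,\infty)$, and let $t_g$ be the infimum of its support there. By the Paley-Wiener and Ahlfors-Heins theorems \cite[Section 16.1]{hor},
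\[
N^{-1}\ln|\la w(Nz),g\ra|\to-(t_g-b(0))\im z\qquad\text{in }L^1_{\rm loc}(\{\im z>0\}).
\]
As $\im z<1/2$ on $\mathbb D$, we get $t_g\ge b(0)+c_1\ell$. This holds for every such $g$. So $u$ vanishes in $\{|s|<\varepsilon\ell\}$ for $0<t<b(0)+c_1\ell$.

The solution also vanishes in $\{s<-\varepsilon\ell/2\}$ for $0<t<b(-\varepsilon\ell/2)$, and $b(0)<b(-\varepsilon\ell/2)\le T$. Thus $u$ vanishes in the whole ball $\{s<0\}$ beyond the time $b(0)<T$. This contradicts the definition of $b$, and Theorem \ref{ucp} is proved. \qed

\begin{thebibliography}{99}

\bibitem{agmon} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).

\bibitem{bw} M. Ballesteros and R. Weder, Aharonov-Bohm effect and high-momenta inverse scattering for the Klein-Gordon equation, arXiv:1506.01090.

\bibitem{bw2} M. Ballesteros and R. Weder, High-momenta estimates for the Klein-Gordon equation: long-range magnetic potentials and time-dependent inverse scattering, arXiv:1506.02741.

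\bibitem{bel} M. Belishev, Boundary control in reconstruction of manifolds and metrics (the BC method), Inverse Problems 13 (1997).

\bibitem{ew} V. Enss and R. Weder, The geometrical approach to multidimensional inverse scattering, J. Math. Phys. 36 (1995).

\bibitem{eskin1} G. Eskin, Inverse hyperbolic problems with time-dependent coefficients, Comm. Partial Differential Equations 32 (2007).

\bibitem{eskin2} G. Eskin, Aharonov-Bohm effect revisited, arXiv:1504.04784.

\bibitem{ei} G. Eskin and H. Isozaki, Gauge equivalence and inverse scattering for long-range magnetic potentials, arXiv:1105.1204.

\bibitem{eio} G. Eskin, H. Isozaki and S. O'Dell, Gauge equivalence and inverse scattering for Aharonov-Bohm effect, arXiv:0809.3291.

\bibitem{frank} R. L. Frank, Cwikel's theorem and the CLR inequality, arXiv:1206.3325.

\bibitem{ht} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J. 162 (2013).

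\bibitem{hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, III, Springer, 1983, 1985.

\bibitem{jung} W. Jung, Gauge transformations and inverse quantum scattering with medium-range magnetic fields, arXiv:math-ph/0412096.

\bibitem{ks} D. Kinzebulatov and L. Shartser, Schr\"odinger operators and unique continuation. Towards an optimal result, arXiv:0902.0423.

\bibitem{kl} Y. Kurylev and M. Lassas, Gel'fand inverse problem for a quadratic operator pencil, J. Funct. Anal. 176 (2000).

\bibitem{oa} OpenAI, Determination of a metric and a unitary connection from one boundary patch, preprint, github.com/openai/math, 2026.

\bibitem{rs} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.

\bibitem{rob} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, Comm. Partial Differential Equations 16 (1991).

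\bibitem{saw} E. Sawyer, Unique continuation for Schr\"odinger operators in dimension three or less, Ann. Inst. Fourier 34 (1984).

\bibitem{simon} B. Simon, Trace Ideals and Their Applications, second edition, Amer. Math. Soc., 2005.

\bibitem{tat} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995).

\bibitem{weder} R. Weder, Completeness of averaged scattering solutions and inverse scattering at a fixed energy, arXiv:math-ph/0510050.

\end{thebibliography}

\end{document}
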